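\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\Adj}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Transversals in latin squares of small discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhard, Manners, and Mrazovi\'c proved that a random or sufficiently
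quasirandom latin square of order $n$ has $(e^{-1/2}+o(1))\,n!^2/n^n$
transversals. We give a short proof, which expresses the count as an
expectation over $2n$ independent bounded complex random variables. It
assumes only that the discrepancy of the square is below an absolute
constant, improves the $o(1)$ to $O(n^{-1/2})$, and treats random squares
without computer assistance.
\end{abstract}

\maketitle

\section{Introduction}

Let $\sL$ be a latin square of order $n$, viewed as a set of triples in
$X\times Y\times Z$, where $X$, $Y$, $Z$ are disjoint $n$-sets of rows,
columns, and symbols. Thus any choice of two coordinates extends to exactly one
triple of $\sL$. A \emph{transversal} is a subset of $\sL$ that uses each row,
column, and symbol once. We write $T(\sL)$ for the number of transversals.

This number can be zero, as it is for a cyclic group of even order, but
typically it is very large. Kwan~\cite{kwan} determined it for almost all
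squares up to a factor $e^{o(n)}$. Eberhard, Manners, and
Mrazovi\'c~\cite{EMM}, building on their work on group
tables~\cite{EMM-groups}, then obtained an asymptotic formula. Their two main
theorems are as follows.

\begin{theorem}[{\cite[Theorem~1.1]{EMM}}]\label{thm:random}
All but a proportion $o(1)$ of the latin squares $\sL$ of order $n$ satisfy
$T(\sL)=(e^{-1/2}+o(1))\,n!^2/n^n$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{EMM}}]\label{thm:quasirandom}
For some absolute $\rho>0$, the latin squares $\sL$ of order $n$ that are
$\Adj$-quasirandom with parameter $\rho$ satisfy
$T(\sL)=(e^{-1/2}+o(1))\,n!^2/n^n$.
\end{theorem}

The hypothesis here is a spectral condition, recalled in
Definition~\ref{def:quasirandom}. The proof in~\cite{EMM}, which is the only
earlier one we know, is modelled on the circle method. It treats major arcs,
sparse minor arcs, and dense minor arcs by three different arguments, the first
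two resting on a theory of ranks of triples of set partitions. For random
squares it also needs a theorem of Kwan, Sah, Sawhney, and Simkin~\cite{KSSS}
and a computer check of $1206$ configurations.

We use none of this machinery. We deduce both theorems from a statement about
the \emph{discrepancy}
\[
  \disc(\sL)=\frac1{n^2}\max_{A\subseteq X,\ B\subseteq Y,\ C\subseteq Z}
  \left|\,|\sL\cap(A\times B\times C)|-\frac{|A||B||C|}{n}\right|.
\]
All implied constants in this paper are absolute, and we do not optimize
numerical ones.

\begin{theorem}\label{thm:main}
If $\sL$ is a latin square of order $n$ with $\disc(\sL)\le 2^{-31}$, then
\[
  T(\sL)=\bigl(e^{-1/2}+O(n^{-1/2})\bigr)\frac{n!^2}{n^n}.
\]
\end{theorem}

This hypothesis is easy to check. The next two propositions show that
Theorem~\ref{thm:main} implies Theorem~\ref{thm:quasirandom} (with
$\rho=2^{-62}$) and Theorem~\ref{thm:random}, respectively.

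\begin{proposition}\label{prop:spectral}
If $\sL$ is $\Adj$-quasirandom with parameter $\rho$, then
$\disc(\sL)\le\rho^{1/2}$.
\end{proposition}

\begin{proposition}\label{prop:random}
A uniformly random latin square $\sL$ of order $n$ satisfies
$\disc(\sL)\le 2n^{-1/6}$ with probability $1-o(1)$.
\end{proposition}

In particular we do not need, and do not reprove, the fact that random squares
are $\Adj$-quasirandom. Neither proposition is new. The first is essentially
the case $m=1$ of~\cite[Lemma~7.3]{EMM}. The second is a weak form of a theorem
of Kwan and Sudakov~\cite{KS}, which addresses a problem of Linial and
Luria~\cite{LL}. We include short proofs of both.

The closest relatives of our proof of Theorem~\ref{thm:main} concern permanents
of matrices. McCullagh~\cite{mccullagh} estimated the permanent of a doubly
stochastic matrix by expanding about the constant matrix, and
Lemma~\ref{lem:formula} is an analogue of that expansion. Han and
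Niles-Weed~\cite{HNW} bound its terms using elementary symmetric polynomials of
Gaussian vectors with coordinate sum zero. Yi~\cite{yi} estimates permanents
and hafnians through Gaussian products in which the linear term cancels and the
quadratic term gives the leading behaviour. Our argument has the same features,
but the Gaussian vector is replaced by a bilinear function of \emph{bounded}
variables with moments $1,1,0,0,\dots$. As a formal device, this moment sequence
is the singleton umbra of Di~Nardo and Senato (see~\cite{dinardo}). Realizing it
by a bounded complex random variable is what lets us use concentration
inequalities.

Beyond textbook facts, Theorem~\ref{thm:main} relies only on Hoeffding's lemma.
Proposition~\ref{prop:random} also uses the classical bounds for permanents and
Hoeffding's theorem on sampling without replacement. Each is stated where it is
needed.

\section{Outline}\label{sec:outline}

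Let $\xi=2e^{i\theta}$, where $\theta\in[0,2\pi)$ is random with density
$(1+\cos\theta)/2\pi$. Then
\begin{equation}\label{eq:moments}
  |\xi|=2,\qquad \EE\,\xi=1,\qquad \EE\,\xi^k=0\quad(k\ge2).
\end{equation}
Take independent copies $\xi_x$ ($x\in X$) and $\xi_y$ ($y\in Y$) of $\xi$,
called the row and column variables. A monomial in these variables has
expectation $1$ if it is squarefree and $0$ otherwise. Put
\[
  \alpha=\frac1n\sum_{x\in X}\xi_x,\qquad
  \beta=\frac1n\sum_{y\in Y}\xi_y,\qquad
  b_z=\frac1n\sum_{x,y\,:\,(x,y,z)\in\sL}\xi_x\xi_y\;-\;\alpha\beta
  \quad(z\in Z).
\]
Each pair $(x,y)$ occurs for exactly one $z$, so the random vector
$b=(b_z)\in\CC^Z$ satisfies
\begin{equation}\label{eq:sum-zero}
  \sum_{z\in Z}b_z=0.
\end{equation}
Let $\|b\|$ be its Euclidean norm, and define its elementary symmetric
polynomials $e_m(b)$ by
\[
  F(t)=\prod_{z\in Z}(1+tb_z)=\sum_{m=0}^n e_m(b)\,t^m.
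\]
Our starting point is an exact formula, valid for every latin square.

\begin{lemma}\label{lem:formula}
Let $w_m=\prod_{j=0}^{m-1}(1-j/n)^{-2}$. Then
\[
  T(\sL)=\frac{n!^2}{n^n}\sum_{m=0}^n w_m\,\EE\,e_m(b).
\]
\end{lemma}

\begin{proof}
Expanding $\prod_z\sum_{x,y:(x,y,z)\in\sL}\xi_x\xi_y$ gives one monomial for each
way of choosing a triple with every symbol. The monomial is squarefree exactly
when the chosen triples form a transversal. Therefore
\[
  T(\sL)=n^n\,\EE\prod_{z\in Z}(\alpha\beta+b_z)
  =n^n\sum_{m=0}^n\EE\bigl[(\alpha\beta)^{n-m}e_m(b)\bigr].
\]
Every monomial $\mu$ in $e_m(b)$ has degree $m$ in the row variables and degree
$m$ in the column variables. It suffices to show that any such $\mu$ satisfies
\[
  \EE\bigl[(\alpha\beta)^{n-m}\mu\bigr]
  =\left(\frac{(n-m)!}{n^{n-m}}\right)^2\EE\,\mu
  =\left(\frac{n!}{n^n}\right)^2w_m\,\EE\,\mu.
\]
If $\mu$ is not squarefree then all three expressions vanish. If it is, then a
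term in the expansion of $(\alpha\beta)^{n-m}$ contributes exactly when it uses
each variable missing from $\mu$ once. There are $(n-m)!^2$ such terms, each
with coefficient $n^{-2(n-m)}$.
\end{proof}

\subsection{Power sums}

For small $m$ the weight $w_m$ is close to $1$, so we expect the sum in
Lemma~\ref{lem:formula} to be close to $\EE\,F(1)$. By~\eqref{eq:sum-zero}, the
Taylor expansion of $\log F(1)$ begins with $-\frac12\sum_z b_z^2$. The
following estimate therefore accounts for the constant $e^{-1/2}$.

\begin{proposition}\label{prop:power-sums}
For every latin square of order $n$, the random variable
\[
  \Delta=\Bigl|\sum_{z\in Z}b_z^2-1\Bigr|+\sum_{z\in Z}|b_z|^3
\]
satisfies $\EE\,\Delta^2=O(1/n)$.
\end{proposition}

\subsection{An exponential moment}

One further estimate controls both the large values of $m$ and the atypical
values of $b$. Only here is the discrepancy used.

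\begin{proposition}\label{prop:exp-moment}
If $\disc(\sL)\le2^{-31}$, then $\EE\exp(32\|b\|^2)=O(1)$.
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

Assume Propositions~\ref{prop:power-sums} and~\ref{prop:exp-moment}. For
$a\in\CC$ we have $|1+a|^2=1+2\Re a+|a|^2\le\exp(2\Re a+|a|^2)$. Taking
$a=tb_z$, multiplying over $z$, and using~\eqref{eq:sum-zero}, we get
\begin{equation}\label{eq:F-bound}
  |F(t)|\le\exp\bigl(|t|^2\|b\|^2/2\bigr)\qquad(t\in\CC).
\end{equation}
Cauchy's estimate on the circle $|t|=8$ then gives
$|e_m(b)|\le8^{-m}\exp(32\|b\|^2)$.

First we remove the weights. Since
$n(n-1)\cdots(n-m+1)\ge n!^{m/n}\ge(n/e)^m$, we have $w_m\le e^{2m}$. Also
$w_m^{-1}\ge1-2\sum_{j<m}j/n\ge1-m^2/n$. Hence
\[
  0\le w_m-1=w_m(1-w_m^{-1})\le m^2e^{2m}/n.
\]
As $e^2<8$, Lemma~\ref{lem:formula} and Proposition~\ref{prop:exp-moment} show
that
\begin{equation}\label{eq:unweighted}
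  \left|\frac{n^n}{n!^2}\,T(\sL)-\EE\,F(1)\right|
  \le\frac1n\sum_{m\ge0}m^2\Bigl(\frac{e^2}{8}\Bigr)^m\,\EE\exp(32\|b\|^2)
  =O(1/n).
\end{equation}

Next we estimate $F(1)$. If $\Delta\le1/8$ then $|b_z|\le1/2$ for all $z$, so
$1+b_z=\exp(b_z-b_z^2/2+O(|b_z|^3))$. By~\eqref{eq:sum-zero} it follows that
\[
  F(1)=\exp\bigl(-1/2+O(\Delta)\bigr)=e^{-1/2}+O(\Delta).
\]
If $\Delta>1/8$ then~\eqref{eq:F-bound} gives
$|F(1)-e^{-1/2}|\le16\Delta\exp(\|b\|^2/2)$. In both cases
$F(1)-e^{-1/2}=O(\Delta\exp(\|b\|^2/2))$. By Cauchy--Schwarz and the two
propositions,
\[
  \bigl|\EE\,F(1)-e^{-1/2}\bigr|^2
  =O\bigl(\EE\,\Delta^2\cdot\EE\exp(\|b\|^2)\bigr)=O(1/n).
\]
With~\eqref{eq:unweighted} this proves the theorem. \qed

\subsection{Layout of the paper}

Proposition~\ref{prop:power-sums} is proved in Section~\ref{sec:power-sums} and
Proposition~\ref{prop:exp-moment} in Section~\ref{sec:exp-moment}.
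Section~\ref{sec:quasirandomness} contains the two discrepancy bounds from the
introduction.

\section{Power sums}\label{sec:power-sums}

For a complex random variable $V$ write $\|V\|_p=(\EE|V|^p)^{1/p}$. If $V$ is
the average of $n$ independent variables of mean zero and modulus $O(1)$, then
\begin{equation}\label{eq:average}
  \|V\|_2\le\|V\|_6=O(n^{-1/2}).
\end{equation}
Indeed, a term in the expansion of $V^3\overline V^3$ has mean zero if some
index occurs in it exactly once. This leaves $O(n^3)$ terms, each of size
$O(n^{-6})$.

\begin{proof}[Proof of Proposition~\ref{prop:power-sums}]
For $v\in X\cup Y$ let $u_v=\xi_v-1$. By~\eqref{eq:moments},
\[
  |u_v|\le3,\qquad\EE\,u_v=0,\qquad\EE\,u_v^2=-1.
\]
Each symbol occurs once in every row and column, so $b_z=c_z-d$, where
\[
  c_z=\frac1n\sum_{x,y\,:\,(x,y,z)\in\sL}u_xu_y,\qquad d=(\alpha-1)(\beta-1).
\]
For the same reason the $n$ summands of $c_z$ are independent, so
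$\|c_z\|_6=O(n^{-1/2})$ by~\eqref{eq:average}. Similarly
$\|d\|_6=\|\alpha-1\|_6\|\beta-1\|_6=O(1/n)$. Hence
\[
  \Bigl\|\sum_z|b_z|^3\Bigr\|_2\le\sum_z\|b_z\|_6^3=O(n^{-1/2}).
\]

It remains to show that $\|\sum_zb_z^2-1\|_2=O(n^{-1/2})$.
By~\eqref{eq:sum-zero} we have $\sum_zc_z^2=\sum_zb_z^2+nd^2$. Expanding each
$c_z^2$ and separating the diagonal terms gives
\[
  \sum_zb_z^2
  =\Bigl(\frac1n\sum_{x\in X}u_x^2\Bigr)\Bigl(\frac1n\sum_{y\in Y}u_y^2\Bigr)
  +\frac{R}{n^2}-nd^2,
\]
where $R$ is the sum of $u_xu_yu_{x'}u_{y'}$ over all ordered pairs of distinct
triples $(x,y,z)$, $(x',y',z)$ of $\sL$ with a common symbol.

The two averages in parentheses are bounded, and by~\eqref{eq:average} each is
within $O(n^{-1/2})$ of $-1$ in $L^2$. So their product is within $O(n^{-1/2})$
of $1$ in $L^2$. Also $\|nd^2\|_2\le n\|d\|_6^2=O(1/n)$.

Finally, $R$ has fewer than $n^3$ terms, and in each of them $x\ne x'$ and
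$y\ne y'$. Since the $u_v$ are independent with mean zero, two terms are
orthogonal in $L^2$ unless they involve the same two rows and the same two
columns. At most four terms involve any given two rows and two columns. Thus
$\EE|R|^2=O(n^3)$, and $\|R/n^2\|_2=O(n^{-1/2})$.
\end{proof}

\section{An exponential moment}\label{sec:exp-moment}

In this section we fix arbitrary values, of modulus $2$, for the row variables.
Then $b$ is a linear function of the column variables. Explicitly, define the
$Z\times Y$ matrix $M$ by
\[
  M_{zy}=\frac{\xi_x-\alpha}{n}\qquad\text{for }(x,y,z)\in\sL.
\]
Then $b_z=\sum_yM_{zy}\xi_y$ and $\sum_yM_{zy}=0$. Therefore $b=Mu$, where
$u=(\xi_y-1)_{y\in Y}$.

We bound the singular values of $M$ by the four-cycle argument familiar from
quasirandom graphs~\cite{CGW}.

\begin{lemma}\label{lem:singular}
The singular values $\sigma_1,\dots,\sigma_n$ of $M$ satisfy
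\[
  \sum_j\sigma_j^2\le16,\qquad\sum_j\sigma_j^4\le2^{13}\disc(\sL).
\]
\end{lemma}

\begin{proof}
The first bound holds because $|M_{zy}|\le4/n$. For the second, consider the
trilinear form
\[
  D(f,g,h)=\frac1{n^2}\sum_{(x,y,z)\in\sL}f(x)g(y)h(z)
  -\frac1{n^3}\sum_{x,y,z}f(x)g(y)h(z)
\]
on functions on $X$, $Y$, $Z$. Since $|D|$ is convex in each argument, its
maximum over $[0,1]$-valued functions is attained at indicator functions, and
so equals $\disc(\sL)$. A complex function of modulus at most $1$ can be written
as $f_1-f_2+if_3-if_4$ with each $f_j$ taking values in $[0,1]$. Hence for all
complex $f,g,h$,
\[
  |D(f,g,h)|\le64\disc(\sL)\max|f|\max|g|\max|h|.
\]
Taking $f(x)=\xi_x$, we obtain
\[
  \Bigl|\sum_{y,z}M_{zy}\,g(y)h(z)\Bigr|=n|D(f,g,h)|
  \le128\,n\disc(\sL)\max|g|\max|h|.
\]
Now apply this to the inner sum in
\[
  \sum_j\sigma_j^4=\tr(MM^*MM^*)
  =\sum_{y',z'}M_{z'y'}\sum_{y,z}M_{zy}\,\overline{M_{z'y}}\;\overline{M_{zy'}}.
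\]
The total is at most
$n^2\cdot(4/n)\cdot128\,n\disc(\sL)\cdot(4/n)^2=2^{13}\disc(\sL)$.
\end{proof}

To finish we compare $u$ with a Gaussian vector, a standard step in proofs of
inequalities of Hanson--Wright type (see, e.g.,~\cite{HKZ}). We need
\emph{Hoeffding's lemma}~\cite{hoeffding}: if a real random variable $V$ has
mean zero and takes values in an interval of length $\ell$, then
$\EE\,e^V\le e^{\ell^2/8}$.

\begin{proof}[Proof of Proposition~\ref{prop:exp-moment}]
The coordinates of $u$ are independent, have mean zero, and lie on a circle of
radius $2$. For $a\in\CC^Y$ the variable $2\Re(u_y\overline{a_y})$ thus lies in
an interval of length $8|a_y|$, and Hoeffding's lemma gives
\[
  \EE_u\exp\bigl(2\Re\langle u,a\rangle\bigr)\le\exp(8\|a\|^2).
\]
Let $\gamma\in\CC^Z$ be independent of $u$, with density
$\pi^{-n}e^{-\|\gamma\|^2}$. Completing the square shows that
$\EE_\gamma\exp(2\Re\langle v,\gamma\rangle)=\exp(\|v\|^2)$ for every
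$v\in\CC^Z$. Taking $v=\sqrt{32}\,Mu$ and exchanging the expectations,
\[
  \EE_u\exp(32\|Mu\|^2)
  =\EE_\gamma\EE_u\exp\bigl(2\Re\langle u,\sqrt{32}\,M^*\gamma\rangle\bigr)
  \le\EE_\gamma\exp(256\|M^*\gamma\|^2).
\]
By unitary invariance, $\|M^*\gamma\|^2$ is distributed as
$\sum_j\sigma_j^2\tau_j$, where the $\tau_j$ are independent exponential
variables of mean $1$. Lemma~\ref{lem:singular} and the hypothesis give
$\sigma_j^4\le2^{-18}$, that is, $256\sigma_j^2\le1/2$. Since
$(1-s)^{-1}\le e^{2s}$ for $0\le s\le1/2$,
\[
  \EE_\gamma\exp(256\|M^*\gamma\|^2)=\prod_j\frac1{1-256\sigma_j^2}
  \le\exp\Bigl(512\sum_j\sigma_j^2\Bigr)\le\exp(2^{13}).
\]
This bound does not depend on the row variables, so averaging over them
completes the proof.
\end{proof}

\section{Quasirandomness}\label{sec:quasirandomness}

Theorem~\ref{thm:main} is now proved. It remains to check its hypothesis for
the squares in Theorems~\ref{thm:random} and~\ref{thm:quasirandom}.

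\subsection{The spectral condition}

Give the space of functions on $X\times Y$ the inner product coming from the
uniform probability measure, and let $\cU$ be the orthogonal projection onto
the constants. Each $z\in Z$ determines an involution
$\iota_z\colon(x,y)\mapsto(x',y')$ of $X\times Y$ by the rule
$(x,y',z),(x',y,z)\in\sL$. The operator
\[
  \Adj G=\frac1n\sum_{z\in Z}G\circ\iota_z
\]
is therefore self-adjoint.

\begin{definition}[{\cite[Definition~7.1]{EMM}}]\label{def:quasirandom}
The square $\sL$ is \emph{$\Adj$-quasirandom with parameter $\rho$} if every
eigenvalue of $\Adj-\cU$ has modulus at most $\rho$.
\end{definition}

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
Given $A\subseteq X$, $B\subseteq Y$, $C\subseteq Z$, put $f=1_A-|A|/n$ and
$g=1_B$, and let
\[
  G(x,y)=f(x)g(y),\qquad
  \phi(z)=\frac1n\sum_{x,y\,:\,(x,y,z)\in\sL}f(x)g(y).
\]
Then $\cU G=0$ and $|G|\le1$, so
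\[
  \frac1n\sum_z\phi(z)^2
  =\frac1{n^3}\sum_{(x,y',z),\,(x',y,z)\in\sL}f(x)g(y')f(x')g(y)
  =\langle(\Adj-\cU)G,G\rangle\le\rho.
\]
By Cauchy--Schwarz,
\[
  \frac1{n^2}\left|\,|\sL\cap(A\times B\times C)|-\frac{|A||B||C|}n\right|
  =\Bigl|\frac1n\sum_{z\in C}\phi(z)\Bigr|\le\rho^{1/2}.\qedhere
\]
\end{proof}

\subsection{Random latin squares}

We compare a few rows of a random square with independent random bijections.
The use of permanent bounds for comparisons of this kind goes back to McKay and
Wanless~\cite{MW}; see also~\cite{KS}.

Let $1\le r\le n$. An $r$-regular bipartite graph with $n$ vertices on each side
has at least $p_r=n!\,(r/n)^n$ perfect matchings, by the theorem of
Egorychev~\cite{egorychev} and Falikman~\cite{falikman}. It has at most
$r!^{n/r}$, by the theorem of Bregman~\cite{bregman}. From $r!\le er(r/e)^r$ and
$n!\ge(n/e)^n$ we get $r!^{n/r}\le p_r(er)^{n/r}$.

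We also use Hoeffding's comparison theorem~\cite[Theorem~4]{hoeffding}: the
expectation of a continuous convex function of the sum of a sample from a finite
population is no larger without replacement than with replacement. Let
$\psi\colon Y\to Z$ be a uniformly random bijection, and let
$H=|\psi(B)\cap C|$ for fixed $B\subseteq Y$ and $C\subseteq Z$. The comparison
theorem and Hoeffding's lemma give
\begin{equation}\label{eq:hypergeometric}
  \EE\exp\bigl(\lambda(H-|B||C|/n)\bigr)\le\exp(\lambda^2n/8)
  \qquad\text{for all real }\lambda.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Assume $n$ is large, and fix $A\subseteq X$ of size $k$, where
$1\le k\le n^{1/2}$. Build a latin square one row at a time, starting with the
rows in $A$. When $r$ rows remain empty, the choices for the next row are the
perfect matchings of an $r$-regular bipartite graph between $Y$ and $Z$. So the
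probability that the rows of $\sL$ indexed by $A$ have any prescribed contents
is at most
\[
  \frac{\prod_{r=1}^{n-k}p_r\,(er)^{n/r}}{\prod_{r=1}^np_r}
  \le\frac{(1-k/n)^{-kn}}{n!^k}\prod_{r=1}^n(er)^{n/r}
  =\frac{e^{O(n\log^2n)}}{n!^k}.
\]
Thus an event depending only on these rows is at most $e^{O(n\log^2n)}$ times as
likely as it would be if they were $k$ independent uniform bijections $Y\to Z$.

Fix also $B\subseteq Y$ and $C\subseteq Z$, and let $N$ be the number of triples
in $A\times B\times C$. For independent rows, $N$ is a sum of $k$ independent
copies of $H$. By~\eqref{eq:hypergeometric} and Markov's inequality, it then
differs from $k|B||C|/n$ by more than $t$ with probability at most
$2\exp(-2t^2/(kn))$. Taking $t=n^{4/3}$ and returning to the random latin
square,
\[
  \PP\Bigl(\bigl|N-|A||B||C|/n\bigr|>n^{4/3}\Bigr)
  \le\exp\bigl(O(n\log^2n)-2n^{7/6}\bigr).
\]
There are at most $8^n$ choices of $(A,B,C)$. So with probability $1-o(1)$, the
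deviation is at most $n^{4/3}$ for every choice with $|A|\le n^{1/2}$. Any
subset of $X$ can be partitioned into at most $2n^{1/2}$ sets of size at most
$n^{1/2}$, and on this event it follows that
$\disc(\sL)\le2n^{1/2}\cdot n^{4/3}/n^2=2n^{-1/6}$.
\end{proof}

\begin{thebibliography}{EMM23}

\bibitem[Bre73]{bregman}
L.~M. Bregman, \emph{Some properties of nonnegative matrices and their
permanents}, Soviet Math. Dokl. \textbf{14} (1973), 945--949.

\bibitem[CGW89]{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs},
Combinatorica \textbf{9} (1989), 345--362.

\bibitem[DN15]{dinardo}
E.~Di~Nardo, \emph{Symbolic calculus in mathematical statistics: a review},
S\'em. Lothar. Combin. \textbf{67} (2015), Art.~B67a.

\bibitem[EMM22]{EMM-groups}
S.~Eberhard, F.~Manners, and R.~Mrazovi\'c, \emph{An asymptotic for the
Hall--Paige conjecture}, Adv. Math. \textbf{404} (2022), 108423.

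\bibitem[EMM23]{EMM}
S.~Eberhard, F.~Manners, and R.~Mrazovi\'c, \emph{Transversals in quasirandom
latin squares}, Proc. Lond. Math. Soc. (3) \textbf{127} (2023), 84--115;
arXiv:2209.02180.

\bibitem[Ego81]{egorychev}
G.~P. Egorychev, \emph{The solution of van der Waerden's problem for
permanents}, Adv. Math. \textbf{42} (1981), 299--305.

\bibitem[Fal81]{falikman}
D.~I. Falikman, \emph{Proof of the van der Waerden conjecture regarding the
permanent of a doubly stochastic matrix}, Math. Notes \textbf{29} (1981),
475--479.

\bibitem[HNW26]{HNW}
Y.~Han and J.~Niles-Weed, \emph{Elementary symmetric polynomial inequalities
for centered vectors and matrices}, preprint (2026), arXiv:2607.23836.

\bibitem[Hoe63]{hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random
variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem[HKZ12]{HKZ}
D.~Hsu, S.~M. Kakade, and T.~Zhang, \emph{A tail inequality for quadratic forms
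of subgaussian random vectors}, Electron. Commun. Probab. \textbf{17} (2012),
no.~52.

\bibitem[Kwa20]{kwan}
M.~Kwan, \emph{Almost all Steiner triple systems have perfect matchings},
Proc. Lond. Math. Soc. (3) \textbf{121} (2020), 1468--1495.

\bibitem[KSSS23]{KSSS}
M.~Kwan, A.~Sah, M.~Sawhney, and M.~Simkin, \emph{Substructures in Latin
squares}, Israel J. Math. \textbf{256} (2023), 363--416; arXiv:2202.05088.

\bibitem[KS18]{KS}
M.~Kwan and B.~Sudakov, \emph{Intercalates and discrepancy in random Latin
squares}, Random Structures Algorithms \textbf{52} (2018), 181--196.

\bibitem[LL16]{LL}
N.~Linial and Z.~Luria, \emph{Discrepancy of high-dimensional permutations},
Discrete Anal. (2016), Paper No.~11.

\bibitem[McC14]{mccullagh}
P.~McCullagh, \emph{An asymptotic approximation for the permanent of a doubly
stochastic matrix}, J. Stat. Comput. Simul. \textbf{84} (2014), 404--414;
arXiv:1205.5723.

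\bibitem[MW99]{MW}
B.~D. McKay and I.~M. Wanless, \emph{Most Latin squares have many subsquares},
J. Combin. Theory Ser. A \textbf{86} (1999), 323--347.

\bibitem[Yi26]{yi}
Z.~Yi, \emph{Diffuse Gaussian truncation for deterministic approximate
counting}, preprint (2026), arXiv:2609.04079.

\end{thebibliography}

\end{document}
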